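# A short proof of the Correa–Tausk theorem on the $c_0$-extension property for compact lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa and Tausk characterized the continuous increasing surjections $\phi:K\to L$ of compact lines for which every bounded $c_0$-valued operator on $\phi^*C(L)$ extends to $C(K)$. We give a short proof from textbook facts. For necessity, we read off a test sequence directly from the components of the open sets defining a $G_\delta$ set. For sufficiency, one monotone function reduces the required order topology to an elementary fact about the real line. No structure theory of compact lines is needed.

## 1. Introduction

A *compact line* is a nonempty linearly ordered set that is compact in its order topology. We write $0$ and $1$ for its least and greatest elements. A point $t\ne0,1$ is a *two-sided limit point* of a set $A$ if both $(s,t)$ and $(t,u)$ meet $A$ whenever $s<t<u$. A two-sided limit point of the whole line is called *internal*.

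Throughout, $\phi:K\to L$ is a continuous increasing surjection of compact lines, and
$$Q=\{t\in L:\ |\phi^{-1}(t)|>1\}.$$
The map $\phi$ has the *$c_0$-extension property* ($c_0$EP) if every bounded operator from $\phi^*C(L)=\{f\circ\phi:f\in C(L)\}$ to $c_0$ extends to a bounded operator $C(K)\to c_0$. Scalars are real.

**Theorem.** *The following are equivalent.*

*(i) $\phi$ has the $c_0$EP.*

*(ii) $A\cap Q$ is countable for every $G_\delta$ set $A\subset L$ that consists of internal points of $L$ and lies in the closure of a countable subset of $L$.*

*(iii) $A\cap Q$ is countable for every separable $G_\delta$ set $A\subset L$ all of whose points are two-sided limit points of $A$.*

The equivalence (i)⇔(iii) is the main theorem of Correa and Tausk [1, Theorem 2.6]. Their statement also records that, in (iii), $A\cap Q=A\cap Q_0$, where $Q_0$ is the set of points of $Q$ internal in $L$. This equality and the implication (ii)⇒(iii) are immediate, since a set as in (iii) consists of internal points. We prove (i)⇒(ii) in Section 3 and (iii)⇒(i) in Section 4.

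### Previous work

The proof in [1] uses eleven lemmas, a corollary and a proposition. It has two parts.

The first part is a criterion for extending a single operator [1, Proposition 2.5]. It rests on three imported results:

- the representation of measures on a compact line by functions of bounded variation [2, Lemma 3.1];
- the linear density of the continuous increasing functions [5, Proposition 3.2];
- a form of Sobczyk's theorem [3, Proposition 2.2].

Ronchim and Tausk [6, Section 2] later replaced Sobczyk's theorem by an explicit correction on the fibres of $\phi$. Their argument still relies on the other two results.

The second part [1, 2.7–2.15] passes from that criterion to condition (iii). For necessity, it maps the closure of $A$ onto $[0,1]$ with countable fibres, constructs measures on $[0,1]$, and transports them back. For sufficiency, it uses the separability of supports of measures on compact lines [4, Lemma 2.1]. It also proves and uses that separable compact lines are hereditarily separable and hereditarily Lindelöf. I know of no later simplification of this part.

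### What is new

The contribution is a simpler proof, in which the second part is replaced by two short direct arguments.

1. **Necessity is proved in $L$ itself.** Delete a countable dense set from $A$. Then the convex components of *any* decreasing sequence of open subsets of $L\setminus\{0,1\}$ defining the remainder yield the required weak\*-null sequence. No quotient onto $[0,1]$, subdivision of intervals or transport of measures is needed.

2. **Sufficiency uses one monotone real function.** It embeds the relevant set in $\mathbb R$ and gives separability and two-sidedness together. Supports of measures, the two hereditary properties and the separate treatment of non-internal points are not needed.

In addition, one elementary test (Lemma 1) verifies weak\* convergence in both directions, so none of the four imported results above is used. The proof also yields the formally stronger necessary condition (ii). For separable $L$, the equivalence (i)⇔(ii) is exactly [1, Theorem 3.1].

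Several ideas are retained from earlier work, with full proofs. Differences of point masses as test measures, and the set where the distribution functions fail to converge, come from [1, 2]. Lemma 2 and the fibre correction in Step 2 of Section 4 are due to Ronchim and Tausk [6, 2.7, 2.11, 2.12, 2.14]. Lemma 1 is a variant of the usual Riemann–Stieltjes approximation; compare the proof of [2, Lemma 3.1]. Lemma 3 is classical.

Beyond basic topology and measure theory, we use only the Riesz representation theorem, the Hahn–Banach theorem, the uniform boundedness principle and Urysohn's lemma.

## 2. Preliminaries

For a compact line $X$, let $M(X)=C(X)^*$ be the space of regular signed Borel measures. We write $\mu(f)=\int f\,d\mu$ for bounded Borel $f$, and abbreviate $\mu([0,t])$ to $\mu[0,t]$. Limits and $o(1)$ refer to $n\to\infty$. We use two facts without comment:

- a finite measure gives positive mass to only countably many members of a disjoint family;
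- deleting a countable set from a $G_\delta$ set leaves a $G_\delta$ set.

Write $K_t=\phi^{-1}(t)=[a_t,b_t]$. Call $\nu\in M(K)$ a *lift* of $\mu\in M(L)$ if $\nu(f\circ\phi)=\mu(f)$ for all $f\in C(L)$. Equivalently, $\nu(\phi^{-1}(B))=\mu(B)$ for all Borel $B\subset L$. In particular, a lift satisfies
$$\nu[0,b_t]=\mu[0,t]\qquad(t\in L).\tag{1}$$
Bounded operators into $c_0$ correspond to weak\*-null sequences of functionals, and such sequences are automatically bounded. So **(i) says that every weak\*-null sequence in $M(L)$ has a weak\*-null sequence of lifts.**

For $s<t$ in $X$, a *ramp from $s$ to $t$* is a Borel function $r$ on $X$ with $0\le r\le1$ that equals $1$ on $[0,s]$ and $0$ on $[t,1]$. Continuous ramps exist by Urysohn's lemma.

**Lemma 1.** *Let $(\mu_n)$ be bounded in $M(X)$, with $\mu_n(X)\to0$. Suppose that for all $s<t$ there are ramps $r_n$ from $s$ to $t$ with $\mu_n(r_n)\to0$. Then $(\mu_n)$ is weak\*-null.*

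*Proof.* Fix $f\in C(X)$ and $\varepsilon>0$. By compactness, $X$ is covered by finitely many closed intervals on each of which $f$ oscillates by at most $\varepsilon$. Let $0=s_0<\dots<s_m=1$ be their endpoints. If $(s_{i-1},s_i)$ is nonempty, then $[s_{i-1},s_i]$ lies in one of the covering intervals.

Take ramps $r_{i,n}$ from $s_{i-1}$ to $s_i$ as in the hypothesis, and put
$$g_n=f(1)+\sum_{i=1}^m\big(f(s_{i-1})-f(s_i)\big)\,r_{i,n}.$$
Then $g_n=f$ at every $s_i$, and on $(s_{i-1},s_i)$ the values of $g_n$ lie between $f(s_{i-1})$ and $f(s_i)$. Hence $|f-g_n|\le\varepsilon$. Since $\mu_n(g_n)\to0$, we get $\limsup|\mu_n(f)|\le\varepsilon\sup_n\|\mu_n\|$. ∎

**Lemma 2.** *If $(\mu_n)$ is weak\*-null in $M(X)$ and $s<t$, then*
$$\big|\mu_n[0,s]\big|+\big|\mu_n[0,t]\big|\le|\mu_n|\big((s,t]\big)+o(1).$$

*Proof.* Let $r$ be a continuous ramp from $s$ to $t$. Then $\mu_n(r)\to0$, and
$$\mu_n[0,s]=\mu_n(r)-\int_{(s,t]}r\,d\mu_n,\qquad \mu_n[0,t]=\mu_n(r)+\int_{(s,t]}(1-r)\,d\mu_n.$$
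Take absolute values and add. ∎

**Lemma 3.** *Every $Y\subset\mathbb R$ has a subset $Y'$, with $Y\setminus Y'$ countable, all of whose points are two-sided limit points of $Y'$ in $\mathbb R$.*

*Proof.* Let $W$ be the union of all open intervals that meet $Y$ in a countable set. Countably many of them cover $W$, so $Y\cap W$ is countable. Obtain $Y'$ from $Y\setminus W$ by deleting the endpoints of the countably many components of $W$.

Let $y\in Y'$ and $\delta>0$. If $(y,y+\delta)$ or $(y-\delta,y)$ missed $Y'$, it would lie in $W$. Then $y$ would be an endpoint of a component of $W$, which is impossible. ∎

## 3. Proof of (i)⇒(ii)

Let $A$ be a $G_\delta$ set of internal points of $L$ with $A\subset\overline D$, where $D$ is countable. Put $P=A\setminus D$. It suffices to show that $P\cap Q$ is countable, and we may assume $P\neq\emptyset$. Note that $P$ has empty interior, since $P\subset\overline D\setminus D$.

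Write $P=\bigcap_jU_j$, where $U_1\supset U_2\supset\cdots$ are open subsets of $L\setminus\{0,1\}$. Each $U_j$ is the disjoint union of its convex components. These are nonempty intervals $(x,y)$: the component containing $z$ has $x=\max([0,z]\setminus U_j)$ and $y=\min([z,1]\setminus U_j)$.

Keep the components that meet $P$. Each of them meets $D$, so for each $j$ we keep countably many, and at least one. List them all in one sequence $I_n=(x_n,y_n)$, listing an interval once for each $j$ at which it occurs. The $U_j$ decrease and the components of each $U_j$ are disjoint, so
$$z\in P\iff z\in I_n\text{ for infinitely many }n.\tag{2}$$

**Claim.** *The sequence $\mu_n=\delta_{x_n}-\delta_{y_n}$ is weak\*-null.*

Fix $s<t$, and suppose that $x_n\le s<t\le y_n$ for infinitely many $n$. By (2), $(s,t)\subset P$, so $(s,t)$ is empty. Thus neither $s$ nor $t$ is internal. But each of these $I_n$ is nonempty, so it has $x_n<s$ or $t<y_n$, and hence contains $s$ or $t$. By (2), one of $s,t$ lies in $P$, a contradiction.

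So for all large $n$, either $s<x_n$ or $y_n<t$. In the first case $\mu_n$ annihilates $\mathbf 1_{[0,s]}$, and in the second it annihilates $\mathbf 1_{[0,t)}$. Both are ramps from $s$ to $t$. As $\|\mu_n\|=2$ and $\mu_n(L)=0$, Lemma 1 proves the claim.

By (i), $(\mu_n)$ has a weak\*-null sequence of lifts $(\nu_n)$. Let $t\in P\cap Q$. Applying Lemma 2 in $K$ to $a_t<b_t$ and using (1), we get
$$\big|\mu_n[0,t]\big|\le|\nu_n|(K_t)+o(1).\tag{3}$$
By (2), the left side equals $1$ for infinitely many $n$. So $|\nu_n|(K_t)>0$ for some $n$. Since the fibres $K_t$ are disjoint, this can happen for only countably many $t$. ∎

## 4. Proof of (iii)⇒(i)

Let $(\mu_n)$ be weak\*-null in $M(L)$. Put $C=\sup_n\|\mu_n\|$ and $F_n(t)=\mu_n[0,t]$. Call $t\in L$ *bad* if $F_n(t)\not\to0$.

### Step 1. Only countably many points of $Q$ are bad

Let $N$ be the countable set of points that are atoms of some $\mu_n$. By regularity, each $F_n$ is continuous at every point of $L\setminus N$. Hence, for each integer $k\ge1$, the set
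$$B_k=\bigcap_{m\ge1}\ \bigcup_{n\ge m}\{t\in L\setminus N:\ |F_n(t)|>1/k\}$$
is $G_\delta$ in $L\setminus N$, and so in $L$. The union of the $B_k$ is the set of bad points outside $N$. It therefore suffices to fix $B=B_k$ and show that $B\cap Q$ is countable.

Consider the increasing function
$$h:L\to\mathbb R,\qquad h(t)=\sum_{n\ge1}2^{-n}|\mu_n|\big([0,t]\big).$$
If $s<t$ and $h(s)=h(t)$, then $|\mu_n|((s,t])=0$ for all $n$. By Lemma 2, neither $s$ nor $t$ is then bad. Thus
$$h(s)<h(t)\quad\text{whenever $s<t$ and at least one of $s,t$ lies in $B$.}\tag{4}$$

Apply Lemma 3 to $Y=h(B)$, and put $A=B\cap h^{-1}(Y')$. By (4), $h$ is injective on $B$. So $B\setminus A$ is countable and $A$ is $G_\delta$. Choose a countable $D\subset A$ with $h(D)$ dense in $Y'$.

Let $t\in A$. The function $h$ takes values on both sides of $h(t)$, so $t\ne0,1$. If $u>t$, then $h(u)>h(t)$ by (4). The real interval $(h(t),h(u))$ therefore meets $Y'$, and hence meets $h(D)$. By monotonicity, $(t,u)$ meets $D$. In the same way, $(s,t)$ meets $D$ for every $s<t$.

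So every point of $A$ is a two-sided limit point of the countable set $D\subset A$. In particular $A$ is separable, and (iii) applies to it. Thus $A\cap Q$ is countable, and so is $B\cap Q$.

### Step 2. Construction of the lifts

By Hahn–Banach, choose lifts $\rho_n$ of $\mu_n$ with $\|\rho_n\|\le C$. By Step 1, the set
$$E=\{t\in Q:\ t\text{ is bad, or }|\rho_n|(K_t)>0\text{ for some }n\}$$
is countable. We shall modify each $\rho_n$ over finitely many points of $E$.

For every finite $S\subset L$,
$$\sum_{t\in S}|F_n(t)|\le C+o(1).\tag{5}$$
This is trivial if $|S|\le1$. Otherwise, add the inequalities of Lemma 2 over consecutive pairs of points of $S$.

Write $E$ as the union of finite sets $\emptyset=S_0\subset S_1\subset\cdots$. Let $m(n)$ be the largest $m\le n$ with $\sum_{t\in S_m}|F_n(t)|\le C+1$, and put $E_n=S_{m(n)}$. By (5), $m(n)\to\infty$. So each point of $E$ lies in $E_n$ for all large $n$.

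Obtain $\nu_n$ from $\rho_n$ by replacing, for each $t\in E_n$, its restriction to $K_t$ with
$$\rho_n(K_t)\,\delta_{a_t}+F_n(t)\,(\delta_{b_t}-\delta_{a_t}).$$
This preserves the mass of each fibre, so $\nu_n$ is still a lift of $\mu_n$. In particular, $\nu_n(K)=\mu_n(L)\to0$. Moreover,
$$\|\nu_n\|\le C+2\sum_{t\in E_n}|F_n(t)|\le3C+2.\tag{6}$$

It remains to check the ramp condition of Lemma 1. Let $x<y$ in $K$.

If $\phi(x)<\phi(y)$, take a continuous ramp $r$ from $\phi(x)$ to $\phi(y)$. Then $r\circ\phi$ is a ramp from $x$ to $y$, and $\nu_n(r\circ\phi)=\mu_n(r)\to0$.

If $\phi(x)=\phi(y)=t$, then $t\in Q$ and $a_t\le x<b_t$. Use the ramp $\mathbf 1_{[0,x]}$. By (1),
$$\nu_n[0,x]=F_n(t)-\nu_n\big((x,b_t]\big).$$
For $t\in E$, this is zero as soon as $t\in E_n$. For $t\notin E$, the last term vanishes for every $n$, and $F_n(t)\to0$. In both cases $\nu_n[0,x]\to0$.

By Lemma 1, $(\nu_n)$ is a weak\*-null sequence of lifts of $(\mu_n)$. This proves the Theorem. ∎

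## 5. Complement: the extension constant

The Theorem does not involve the norm of the extension. For completeness, we show that the argument also recovers the extension criterion and the constant $2$ of [1, Proposition 2.5].

Let $T:C(L)\to c_0$ be a nonzero operator given by $(\mu_n)$, so that $\|T\|=C$. If $T$ extends to $C(K)$, then (3) holds for every $t\in Q$, so $Q$ contains only countably many bad points. Conversely, this countability is all that Step 2 uses.

To obtain the constant, let $S=\{t_1<\dots<t_p\}$. Add to the $p-1$ inequalities used for (5) the two bounds
$$|F_n(t_1)|\le|\mu_n|\big([0,t_1]\big),\qquad |F_n(t_p)|\le|\mu_n|\big((t_p,1]\big)+|\mu_n(L)|.$$
This gives $2\sum_{t\in S}|F_n(t)|\le C+o(1)$, as in [6, Proposition 2.14].

Now run Step 2 with $m(n)$ the largest $m\le n$ such that $2\sum_{t\in S_m}|F_n(t)|\le C+2^{-m}$. Again $m(n)\to\infty$. The first inequality in (6) gives $\|\nu_n\|\le2C+\varepsilon_n$, where $\varepsilon_n=2^{-m(n)}\to0$.

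Put $\theta_n=C/(C+\varepsilon_n)$, so that $\theta_n\to1$. The measures $\theta_n\nu_n+(1-\theta_n)\rho_n$ form a weak\*-null sequence of lifts, with norms at most $C+\theta_n(C+\varepsilon_n)=2C$. So whenever $T$ extends, it has an extension of norm at most $2\|T\|$.

## References

Statement numbers in [1], [2] and [6] refer to the arXiv versions. Those in [3], [4] and [5] are as cited in [1].

[1] C. Correa and D. V. Tausk, *On the $c_0$-extension property for compact lines*, J. Math. Anal. Appl. 428 (2015), 184–193. arXiv:1403.0605.

[2] C. Correa and D. V. Tausk, *Compact lines and the Sobczyk property*, J. Funct. Anal. 266 (2014), 5765–5778. arXiv:1310.1950.

[3] C. Correa and D. V. Tausk, *On extensions of $c_0$-valued operators*, J. Math. Anal. Appl. 405 (2013), 400–408. arXiv:1211.4830.

[4] O. Kalenda and W. Kubiś, *Complementation in spaces of continuous functions on compact lines*, J. Math. Anal. Appl. 386 (2012), 241–257.

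[5] W. Kubiś, *Linearly ordered compacta and Banach spaces with a projectional resolution of the identity*, Topology Appl. 154 (2007), 749–757.

[6] V. dos Santos Ronchim and D. V. Tausk, *Extension of $c_0(I)$-valued operators on spaces of continuous functions on compact lines*, Studia Math. 268 (2023), 259–289. arXiv:2111.10670.
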